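\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}

\title[Polynomial boundedness via roots of unity]{Polynomial boundedness of $C$-minimal valued fields via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cubides Kovacsics and Delon proved that $C$-minimal valued fields with value group $\Q$ are uniformly polynomially bounded. We give a short proof directly from the definition of $C$-minimality. It rests on the fact that a definable function into $\RV^*$ is constant near infinity as soon as it is invariant there under one root of unity of large prime order. The same argument yields factorizations of definable functions over the value group and over $\RV$, both at infinity and locally outside a finite set.
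\end{abstract}

\maketitle

In an o-minimal expansion of the real field, definable functions may grow faster than every polynomial, as Wilkie's theorem on the exponential shows \cite{Wil}. By Miller's dichotomy \cite{Mil}, this happens only when the exponential is definable.

For algebraically closed valued fields, the counterpart of o-minimality is $C$-minimality \cite{HM,MacS}. Cubides Kovacsics and Delon \cite{CKD} showed that a $C$-minimal valued field with value group $\Q$, such as a $C$-minimal expansion of $\C_p$, admits no such fast growth. Their proof transfers the problem to the value group and then applies the growth dichotomy of Miller and Starchenko \cite{MilS}. Johnson \cite{Joh} later obtained stronger results through an analysis of the definable subsets of $\RV\times\RV$ of dp-rank~1.

In this article we give an elementary proof. A boolean combination of $N$ balls can single out at most $N$ residue classes, whereas the powers of a root of unity can occupy more than $N$ of them. This observation forces the leading term of a definable function to be multiplicative near infinity, up to a constant. Polynomial boundedness then comes down to the fact that every additive endomorphism of $\Q$ is linear.

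\section{Main results}

Let $(K,v)$ be an algebraically closed, non-trivially valued field, with valuation ring $\cO$, maximal ideal $\mathcal M$, residue field $k$ and value group $\Gamma$. Put $\RV^*:=K^\times/(1+\mathcal M)$, and let $\rv\colon K^\times\to\RV^*$ be the quotient map. Its fibers are called \emph{classes}. The valuation induces a homomorphism $v\colon\RV^*\to\Gamma$ with kernel $k^\times$, whose fiber over $\gamma$ we denote by $\RV_\gamma$. Each $\RV_\gamma$ is infinite. A \emph{ball} is a point, the whole field, or a set of one of the forms
\[
B(a,\gamma):=\{x: v(x-a)\geq\gamma\},\qquad B^\circ(a,\gamma):=\{x:v(x-a)>\gamma\}.
\]

Throughout, $(K,\cL)$ is a \emph{$C$-minimal} expansion of $(K,v)$: in every model of its theory, each definable subset of the field is a finite boolean combination of balls. As in \cite{CKD}, the field is taken to be algebraically closed from the outset; this is no restriction by \cite[Theorem C]{HM}. Definable means definable with parameters, and we use the word also for the sorts $\Gamma$ and $\RV^*$.

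A \emph{neighborhood of infinity} is a set $\{x\in K:v(x)<\gamma\}$ with $\gamma\in\Gamma$. A property of $x$ holds \emph{eventually} if it holds on such a set. A subset of $K$ is \emph{bounded} if it misses some neighborhood of infinity.

\begin{definition}\label{def:poly}
The structure $(K,\cL)$ is \emph{uniformly polynomially bounded} if each definable family of functions $f\colon X\subseteq W\times K\to K$ admits an integer $n$ and a definable map $a\colon W\to\Gamma$ such that
\[
v(f_w(x))>nv(x)\qquad\text{whenever $(w,x)\in X$ and $v(x)<a(w)$.}
\]
\end{definition}

Our aim is the following result, which is \cite[Theorem 4.8]{CKD}.

\begin{theorem*}[later Theorem \ref{thm:main}]
If $(K,\cL)$ has value group $\Q$, or is elementarily equivalent to a structure with value group $\Q$, then it is uniformly polynomially bounded.
\end{theorem*}

We deduce it from a statement valid for every value group.

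\begin{theorem*}[later Theorem \ref{thm:infty}]
Every definable function $\rho\colon K^\times\to\RV^*$ eventually equals $c\chi$, where $c\in\RV^*$ and $\chi\colon K^\times\to\RV^*$ is a definable homomorphism. Moreover $v(\chi(x))=\lambda(v(x))$ for an endomorphism $\lambda$ of $\Gamma$. As $\rho$ ranges over a definable family, only finitely many $\chi$ occur.
\end{theorem*}

Apart from transfer along elementary equivalence, the only model theory in these two proofs is a use of compactness to bound a number of balls. The proof in \cite{CKD} needs a factorization theorem over $\Gamma$, the stable embeddedness of $\Gamma$, and the Miller--Starchenko dichotomy. The approach of \cite{Joh} needs dp-rank and o-minimal cell decomposition, together with stable embeddedness and elimination of imaginaries for both $k$ and $\Gamma$. We use none of these, nor even the o-minimal monotonicity theorem.

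The method also gives the factorization theorems of \cite{CKD} in families (Corollary \ref{cor:gamma}, Theorems \ref{thm:rvI} and \ref{thm:local}, Corollary \ref{cor:rvII}), and their consequence on the Jacobian property (Corollary \ref{cor:jac}). There is one difference. The local $\RV$-factorization in \cite[Theorem 5.5]{CKD} is stated at every point where a local $\Gamma$-factorization is given. We obtain it only outside a finite set, which is the form needed for the Jacobian property.

Our contribution is the proof, and several of its ingredients are borrowed. That the value group functions arising here are eventually linear was discovered by Johnson \cite{Joh}, whose article is the closest to this one. Lemma \ref{lem:balls} and Corollary \ref{cor:basic} are standard; see \cite{HM} and \cite[\S2]{Joh}. The implication (b)$\Rightarrow$(a) of Lemma \ref{lem:key} follows an argument in the proof of \cite[Theorem 5.4]{CKD}. Studying the quotient $f(tx)/f(x)$ goes back to Karamata's regular variation \cite{BGT} and is also the idea behind \cite{Mil}. Counting homomorphisms through their values on torsion points is the familiar argument for the rigidity of tori.

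Section 2 contains the lemma on roots of unity, Section 3 the factorization at infinity, and Section 4 polynomial boundedness. These three sections form the complete proof of the main theorem. Sections 5 and 6 treat the remaining factorization results and are not needed for it.

\section{Preliminaries and a criterion for constancy}

Intervals of $\Gamma$ have their endpoints in $\Gamma\cup\{\pm\infty\}$.

\begin{lemma}\label{lem:balls}
For every definable family $(X_w)$ of subsets of $K^\times$ there is $N\in\N$ with the following property. Each $X_w$ agrees, outside at most $N$ classes, with $v^{-1}(I_w)$ for some finite union $I_w\subseteq\Gamma$ of intervals and points.
\end{lemma}

\begin{proof}
By compactness there is $N$ such that each $X_w$ is a boolean combination of $N$ balls. Let $B$ be one of these balls and $a\in B$. If $x\in K^\times$ is not in the class of $a$ (a vacuous condition when $a=0$), then $v(x-a)=\min(v(x),v(a))$. So outside that class, $B$ agrees with $v^{-1}(I)$ for a possibly empty interval $I$. Now take the boolean combination.
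\end{proof}

\begin{corollary}\label{cor:basic}\
\begin{enumerate}[(1)]
\item A definable subset of $K$ is bounded or contains a neighborhood of infinity.
\item A definable subset of $\Gamma$ is a finite union of intervals and points.
\item A definable set $D\subseteq\RV^*$ meets each $\RV_\gamma$ in a finite or cofinite subset of $\RV_\gamma$. If all these intersections are finite, then $D$ is finite.
\item A definable function from a subset of $\RV_\gamma$ to $\Gamma$ has finite image.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1)--(3) are Lemma \ref{lem:balls} applied to the given set or to its preimage in $K^\times$. In (4), an infinite image would contain two disjoint infinite intervals, by (2). Their preimages would be disjoint infinite definable subsets of $\RV_\gamma$, contradicting (3).
\end{proof}

\begin{lemma}\label{lem:key}
For every definable family of functions $K^\times\to\RV^*$ there is a root of unity $\zeta\in K$ such that, for each member $\rho$ of the family, the following are equivalent:
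\begin{enumerate}[(a)]
\item $\rho$ is eventually constant;
\item $v\circ\rho$ is eventually constant;
\item $\rho(\zeta x)=\rho(x)$ eventually.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be given by Lemma \ref{lem:balls} for the family of all fibers of all the functions $\rho$. Choose a prime $\ell>N$ different from the characteristic of $k$, and let $\zeta$ have order $\ell$. Since $T^\ell-1$ is separable over $k$, the powers of $\zeta$ lie in $\ell$ distinct classes.

Clearly (a) implies (b) and (c). Suppose that (b) or (c) holds on a neighborhood of infinity $U$, but that (a) fails. By Corollary \ref{cor:basic}(1), every fiber of $\rho$ is bounded. For $c\in D:=\rho(U)$ we may therefore define, using Corollary \ref{cor:basic}(2),
\[
J_c:=\{v(x):x\in U,\ \rho(x)=c\},\qquad b(c):=\inf J_c\in\Gamma .
\]
The definable function $b\colon D\to\Gamma$ has infinite image, because $b(\rho(x))\leq v(x)$ for all $x\in U$.

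If (b) holds, then $D$ lies in a single $\RV_\gamma$, contradicting Corollary \ref{cor:basic}(4).

Suppose (c) holds. For $x\in U$, the fiber of $\rho$ through $x$ contains $x,\zeta x,\dots,\zeta^{\ell-1}x$. It thus meets more than $N$ classes of valuation $v(x)$, and by the choice of $N$ it contains all but finitely many classes of that valuation. Two such fibers must meet. Hence $v(x)=v(y)$ implies $\rho(x)=\rho(y)$ for $x,y\in U$; that is, the sets $J_c$ are pairwise disjoint.

A finite union of intervals and points with infimum $\beta$ contains either $\beta$ or an interval $(\beta,\beta')$ with $\beta'>\beta$. So $b$ is at most two-to-one. By Corollary \ref{cor:basic}(4), each $D\cap\RV_\gamma$ is then finite, and by Corollary \ref{cor:basic}(3) so is $D$. This is absurd, since $b$ has infinite image.
\end{proof}

\section{Factorization at infinity}

\begin{theorem}\label{thm:infty}
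Let $(\rho_w)_{w\in W}$ be a definable family of functions $K^\times\to\RV^*$.
\begin{enumerate}[(1)]
\item For each $w$ there are a unique homomorphism $\chi_w\colon K^\times\to\RV^*$ and a unique $c_w\in\RV^*$ such that eventually $\rho_w(x)=c_w\chi_w(x)$. Both are definable uniformly in $w$.
\item The set $\{\chi_w:w\in W\}$ is finite.
\item There is a definable endomorphism $\lambda_w$ of $(\Gamma,+)$ with $v(\chi_w(x))=\lambda_w(v(x))$ for all $x\in K^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $\rho=\rho_w$, and set $\theta_t(x):=\rho(tx)/\rho(x)$ for $t\in K^\times$.

First let $\zeta$ be any root of unity, say of order $\ell$. By Corollary \ref{cor:basic}(1), $v(\theta_\zeta(x))$ is eventually positive, eventually negative or eventually zero. The identity
\[
\theta_\zeta(x)\,\theta_\zeta(\zeta x)\cdots\theta_\zeta(\zeta^{\ell-1}x)=1
\]
leaves only the last possibility. By Lemma \ref{lem:key}, $\theta_\zeta$ is eventually constant.

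Now let $t$ be arbitrary. For each root of unity $\zeta$ we eventually have
\[
\frac{\theta_t(\zeta x)}{\theta_t(x)}=\frac{\theta_\zeta(tx)}{\theta_\zeta(x)}=1 .
\]
By Lemma \ref{lem:key}, $\theta_t$ is eventually constant. Call its eventual value $\chi(t)$. The map $\chi$ is definable uniformly in $w$, and it is a homomorphism because $\theta_{st}(x)=\theta_s(tx)\theta_t(x)$.

For each $t$, the function $\rho/\chi$ eventually takes the same value at $tx$ as at $x$. By Lemma \ref{lem:key} once more, it is eventually equal to a constant $c$. Uniqueness holds because any such expression for $\rho$ makes $\chi(t)$ the eventual value of $\theta_t$.

(2) Let $\zeta$, of order $\ell$, be given by Lemma \ref{lem:key} for the family $(\chi_w/\chi_{w'})_{w,w'\in W}$. If $\chi_w(\zeta)=\chi_{w'}(\zeta)$, then the homomorphism $\chi_w/\chi_{w'}$ satisfies (c). It is therefore eventually constant, and hence trivial. So $\chi_w$ is determined by $\chi_w(\zeta)$. As $\Gamma$ is torsion-free, $\chi_w(\zeta)$ is an $\ell$-th root of unity in $k^\times$, and there are at most $\ell$ of these.

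(3) The kernel $H$ of $v\circ\chi_w$ is definable and contains all roots of unity. These meet infinitely many classes in $\cO^\times$, so by Lemma \ref{lem:balls}, $H$ contains all but finitely many classes in $\cO^\times$. Given $u\in\cO^\times$, we can thus find $y$ with $y,uy\in H$, whence $u\in H$. So $v\circ\chi_w$ factors through $K^\times/\cO^\times=\Gamma$.
\end{proof}

We apply the theorem to a definable partial function $f\colon X\subseteq K\to K$ by setting $\rho(x):=\rv(f(x))$ where $f(x)$ is defined and non-zero, and $\rho(x):=1$ elsewhere.

\begin{corollary}[$\Gamma$-factorization I]\label{cor:gamma}
Let $f\colon X\subseteq W\times K\to K$ be a definable family of functions. There are a definable family $(\lambda_w)$ of endomorphisms of $\Gamma$, with only finitely many distinct members, and a definable map $\alpha\colon W\to\Gamma$, such that for each $w$ we eventually have
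\[
v(f_w(x))=\lambda_w(v(x))+\alpha(w)\qquad\text{whenever $x\in X_w$ and $f_w(x)\neq0$.}
\]
\end{corollary}

\begin{proof}
Take valuations in Theorem \ref{thm:infty}, with $\alpha(w):=v(c_w)$.
\end{proof}

\section{Polynomially bounded $C$-minimal valued fields}

In Definition \ref{def:poly} only the integer $n$ has to be found. Indeed, suppose that for each $w$ the inequality $v(f_w(x))>nv(x)$ holds eventually on $X_w$. We can then take for $a(w)$ the supremum of those $\gamma\leq0$ such that it holds for all $x\in X_w$ with $v(x)<\gamma$. This supremum exists by Corollary \ref{cor:basic}(2).

\begin{proposition}\label{prop:bounded}
Suppose that for each definable endomorphism $\lambda$ of $\Gamma$ there is $n\in\N$ such that $\lambda(\gamma)\geq n\gamma$ for all sufficiently negative $\gamma$. Then $(K,\cL)$ is uniformly polynomially bounded.
\end{proposition}

\begin{proof}
Given a definable family $f$, choose one $n$ that works for the finitely many $\lambda_w$ of Corollary \ref{cor:gamma}. For each $w$, eventually on $X_w$,
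\[
v(f_w(x))\geq nv(x)+\alpha(w)>(n+1)v(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
If $(K,\cL)$ has value group $\Q$, or is elementarily equivalent to a structure with value group $\Q$, then it is uniformly polynomially bounded. This applies in particular to all $C$-minimal expansions of $\C_p$ and of $\mathbb F_p^{\mathrm{alg}}(\!(t^\Q)\!)$.
\end{theorem}

\begin{proof}
Every endomorphism of $(\Q,+)$ is multiplication by a rational number, so the case $\Gamma=\Q$ follows from Proposition \ref{prop:bounded}.

Suppose $K\equiv K_0$, where $K_0$ has value group $\Q$. A definable family in $K$ is part of a $\emptyset$-definable one: turn the parameters into variables, and keep the tuples for which the formula defines a partial function. The corresponding family in $K_0$ admits an exponent $n$. The assertion that each member eventually satisfies $v(f_w(x))>nv(x)$ on its domain is a first-order sentence, so it holds in $K$.
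\end{proof}

\begin{remark}
We also recover \cite[Theorem 4.7]{CKD}, where the structure induced on $\Gamma$ is assumed to be $\Q$-linearly bounded. No appeal to stable embeddedness is needed. As above, we may suppose that the family is $\emptyset$-definable. The finitely many $\lambda_w$ are linearly ordered by comparison near $+\infty$, by Corollary \ref{cor:basic}(2) and because endomorphisms that agree on a half-line are equal. Each of them is therefore $\emptyset$-definable, and the proof of Proposition \ref{prop:bounded} applies.
\end{remark}

\section{$\RV$-factorization at infinity}

Let $p$ be the characteristic exponent of $K$, so that $x\mapsto x^r$ is a definable function on $K^\times$ for each $r\in\Z[1/p]$. Let $\widehat K$ be the completion of $K$, a valued field with the same $\Gamma$ and $\RV^*$. We call $(K,\cL)$ \emph{definably complete} if every definable chain of balls with radii tending to $+\infty$ has a common point.

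For definably complete fields, the next lemma is due to Johnson \cite{Joh}. Under a further hypothesis on $\Gamma$ it is \cite[Lemma 5.3]{CKD}, which goes back to Delon \cite{Del}.

\begin{lemma}\label{lem:limit}
Let $g$ be a definable function from a neighborhood of infinity to a bounded subset of $K$. Then $g$ has a limit at infinity in $\widehat K$. The limit lies in $K$ if $(K,\cL)$ is definably complete.
\end{lemma}

\begin{proof}
Fix $t\in K$ with $v(t)<0$, and put $d(x):=g(tx)-g(x)$. Suppose $v(d(x))\geq\gamma$ on a neighborhood of infinity $U$. We claim that
\begin{enumerate}[(i)]
\item $g(x)$ eventually lies in a fixed ball $B(a,\gamma)$, and
\item $v(d(x))>\gamma$ eventually.
\end{enumerate}
Take $a\in g(U)$. The non-empty definable set $\{x\in U:g(x)\in B(a,\gamma)\}$ is stable under multiplication by $t$. The valuations of its elements therefore have no infimum in $\Gamma$, so (i) follows from Corollary \ref{cor:basic}(1) and (2). Next, either $v(g(x)-a)>\gamma$ eventually, or $v(g(x)-a)=\gamma$ eventually. In the second case $\rv(g(x)-a)$ is eventually constant by Lemma \ref{lem:key}. Both cases give (ii).

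We show that $v(d(x))\to+\infty$. Otherwise $v(d(x))$ is eventually bounded on both sides. Write it as $\lambda(v(x))+\alpha$, by Corollary \ref{cor:gamma}. Then $\lambda$ is bounded on a half-line, and hence on $\Gamma$. The definable subgroup $\lambda(\Gamma)$ thus has a supremum in $\Gamma$, which forces $\lambda=0$. So $v(d(x))=\alpha$ eventually, contradicting (ii).

It follows that (i) holds for every $\gamma$. The resulting balls form a definable chain, and the point of $\widehat K$ that they determine is the limit.
\end{proof}

\begin{theorem}[$\RV$-factorization I]\label{thm:rvI}
Let $f$ be a definable function such that eventually $v(f(x))=rv(x)+\alpha$, where $r\in\Q$ and $\alpha\in\Gamma$. Then $r\in\Z[1/p]$, the limit $A:=\lim_{x\to\infty}f(x)/x^r$ exists in $\widehat K^\times$, and eventually
\[
\rv(f(x))=\rv(A)\,\rv(x^r).
\]
If $(K,\cL)$ is definably complete, then $A\in K$. In a definable family of such functions, $r$ takes finitely many values, and $r$ and $\rv(A)$ depend definably on the parameter.
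\end{theorem}

\begin{proof}
Write $r=s/n$ in lowest terms with $n\geq1$, and let $\zeta\in K$ satisfy $\zeta^n=1$. The functions $g(x):=f(x)^n/x^s$ and $\theta(x):=f(\zeta x)/f(x)$ have eventually constant valuation. By Lemma \ref{lem:limit}, they have non-zero limits. Since $\theta(x)\theta(\zeta x)\cdots\theta(\zeta^{n-1}x)=1$, the limit $\omega$ of $\theta$ satisfies $\omega^n=1$. Passing to the limit in
\[
g(\zeta x)/g(x)=\theta(x)^n\zeta^{-s}
\]
gives $\zeta^s=1$, and so $\zeta=1$. Thus $K$ has no non-trivial $n$-th root of unity, which means that $n$ is a power of $p$. Now apply Lemma \ref{lem:limit} to $f(x)/x^r$. The assertion about families follows from Theorem \ref{thm:infty}.
\end{proof}

\section{Local factorization and the Jacobian property}

\begin{theorem}[Local factorization]\label{thm:local}
Let $f\colon X\subseteq W\times K\to K$ be a definable family of functions. There are a definable partition $X=F\cup E\cup X_1\cup\dots\cup X_m$, definable homomorphisms $\chi_i\colon K^\times\to\RV^*$, and definable maps $\delta$ and $c$ from $\bigcup_iX_i$ to $\Gamma$ and $\RV^*$, with the following properties.
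\begin{enumerate}[(1)]
\item Each $F_w$ is finite, each $E_w$ is open, and $f_w$ is locally constant on $E_w$.
\item For $(w,a)\in X_i$, the ball $B:=B^\circ(a,\delta(w,a))$ lies in $(X_i)_w$, and for all distinct $y,z\in B$,
\[
\rv(f_w(y)-f_w(z))=c(w,a)\,\chi_i(y-z).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ consist of the pairs $(w,a)$ such that $f_w$ is defined and constant near $a$. Let $Y$ consist of the other pairs with $a$ interior to $X_w$. For $(w,a)\in Y$, the function $x\mapsto f_w(a+1/x)-f_w(a)$ is non-zero on an unbounded set, and hence eventually. Apply Theorem \ref{thm:infty} to this family and substitute $x=1/(y-a)$. We obtain a definable partition $Y=Y_1\cup\dots\cup Y_m$, homomorphisms $\chi_i$ and a definable map $c$ such that, for $(w,a)\in Y_i$ and all $y\neq a$ near $a$,
\begin{equation}\label{eq:point}\tag{E1}
\rv(f_w(y)-f_w(a))=c(w,a)\,\chi_i(y-a).
\end{equation}

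The rest of the construction is uniform in $w$, which we drop from the notation. Fix $i$. Let $Z_\gamma$ be the set of $a\in Y_i$ such that $B^\circ(a,\gamma)\subseteq X$ and \eqref{eq:point} holds on $B^\circ(a,\gamma)\setminus\{a\}$. These sets increase with $\gamma$ and cover $Y_i$. Let $X_i$ be the union of their interiors.

Each $Z_\gamma$ is a boolean combination of $N$ balls, with $N$ independent of $\gamma$. Since balls other than points are clopen, $Z_\gamma$ has at most $N$ non-interior points. Any finite subset of $Y_i\setminus X_i$ consists of non-interior points of a single $Z_\gamma$, so $|Y_i\setminus X_i|\leq N$. Likewise $X$ has finitely many non-interior points. The leftover set $F$ is therefore finite.

For $a\in X_i$, the $\gamma\geq0$ with $B^\circ(a,\gamma)\subseteq Z_\gamma$ form a non-empty final segment of $\Gamma$. Let $\delta(a)$ be its infimum plus a fixed positive element. Then $B:=B^\circ(a,\delta(a))\subseteq X_i$, and for distinct $y,z\in B$,
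\[
\rv(f(y)-f(z))=c(z)\,\chi_i(y-z).
\]
Exchanging $y$ and $z$ gives $c(y)=\eta\,c(z)$, where $\eta:=\rv(-1)/\chi_i(-1)$. Using a third point $u\in B$, we get $c(y)=\eta\,c(u)=c(z)$. So $c$ is constant on $B$.
\end{proof}

By Theorem \ref{thm:infty}(3), $v\circ\chi_i=\lambda_i\circ v$ for a definable endomorphism $\lambda_i$ of $\Gamma$. Taking valuations in (2) gives
\[
v(f_w(y)-f_w(z))=\lambda_i(v(y-z))+v(c(w,a)).
\]
If the $f_w$ are locally injective, then $E$ is empty. We thus obtain the type (II) $\Gamma$-factorization of \cite[Theorems 3.3 and 3.8]{CKD}.

\begin{corollary}[$\RV$-factorization II]\label{cor:rvII}
In Theorem \ref{thm:local}, suppose that $(w,a)\in X_i$ and that $\lambda_i$ is multiplication by some $r\in\Q$. Then $r=p^n$ for some $n\in\Z$, and $\chi_i(y)=\rv(y^r)$ for all $y$. The limit
\[
A:=\lim_{y\to a}\frac{f_w(y)-f_w(a)}{(y-a)^r}
\]
exists in $\widehat K^\times$ and satisfies $\rv(A)=c(w,a)$. If $(K,\cL)$ is definably complete, then $A\in K$.
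\end{corollary}

\begin{proof}
Write $f=f_w$, and apply Theorem \ref{thm:rvI} to $x\mapsto f(a+1/x)-f(a)$. Together with the uniqueness in Theorem \ref{thm:infty}, this gives $r\in\Z[1/p]$ and all the assertions except $r=p^n$.

Suppose $\zeta\neq1$ and $\zeta^r=1$. Then $(f(a+\zeta y)-f(a+y))/y^r$ tends to $A\zeta^r-A=0$ as $y\to0$. But by Theorem \ref{thm:local} its valuation is constant, a contradiction. So $y\mapsto y^r$ is injective on $K^\times$, which means that $r=\pm p^n$.

Finally, take $y,z\in B\setminus\{a\}$ with $v(y-a)<v(z-a)$. Then $f(y)-f(a)$ and $f(y)-f(z)$ have the same valuation. If $r$ were negative, their difference $f(z)-f(a)$ would have smaller valuation, which is impossible.
\end{proof}

Following \cite{CL}, a function $f$ on an open ball $B$ has the \emph{Jacobian property} if it is a differentiable bijection onto an open ball, and there is $c\in\RV^*$ such that $\rv(f'(y))=c$ and $\rv(f(y)-f(z))=c\,\rv(y-z)$ for all distinct $y,z\in B$.

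\begin{corollary}\label{cor:jac}
Let $(K,\cL)$ be definably complete of characteristic $0$. Suppose that every definable endomorphism of $\Gamma$ is multiplication by a rational number; this holds if $\Gamma=\Q$, or if all definable functions $\Gamma\to\Gamma$ are eventually $\Q$-linear. Then, in Theorem \ref{thm:local}, $f_w$ has the Jacobian property on a ball around each point of $\bigcup_i(X_i)_w$.
\end{corollary}

\begin{proof}
Write $f=f_w$. Corollary \ref{cor:rvII} applies with $r=1$ at every point of the ball $B$ around $a$. It remains to shrink $B$ so that $f(B)$ is an open ball.

The definable set $f(B)$ contains $f(a)$ and accumulates at it. By Corollary \ref{cor:basic}(1), applied after the substitution $y\mapsto1/(y-f(a))$, it contains a neighborhood of $f(a)$. On $B$ we have $v(f(y)-f(a))=v(y-a)+\alpha$, where $\alpha:=v(c(w,a))$. So for large $\gamma$, $f$ maps $B^\circ(a,\gamma)$ onto $B^\circ(f(a),\gamma+\alpha)$.
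\end{proof}

\end{document}
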